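\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{con}{Conjecture}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\newcommand{\cD}{\mathcal D}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\title{Generic Bricks and Families of Bricks over Finite-Dimensional Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a finite-dimensional algebra over an algebraically closed field $k$ has a generic brick if and only if it has infinitely many bricks of one dimension. This equivalence was conjectured by Mousavand and Paquette and was known for tame algebras. When the two conditions hold, there is even a generic brick with endomorphism ring $k(t)$. The method is to write a smallest generic brick as an extension built from two finite-dimensional bricks, and then to pass from division rings to matrices by means of King's stability for a generalized Kronecker quiver.
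\end{abstract}

\tableofcontents

\section{Introduction}

Let $k$ be an algebraically closed field of any characteristic and let $A$ be a finite-dimensional $k$-algebra. An $A$-module is a \emph{brick} if its endomorphism ring is a division ring. A brick is \emph{generic} if it has infinite dimension over $k$ but finite dimension over its endomorphism ring. For example, the Kronecker quiver has a projective line of bricks of dimension vector $(1,1)$, and the generic point of this line is a generic brick with endomorphism ring $k(t)$. It is natural to ask whether generic bricks and families of finite-dimensional bricks always occur together.

For indecomposable modules the corresponding question was answered by Crawley-Boevey \cite{CB91,CB92}: there is a generic module exactly when there are infinitely many indecomposables of some dimension. This says little about bricks, since an algebra can be wild and still have only one brick. Sentieri \cite{Sen} showed that an algebra with infinitely many finite-dimensional bricks has an infinite-dimensional one, but his theorem gives no finiteness over the endomorphism ring.

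Mousavand and Paquette \cite{MPbiserial} proposed the following picture and verified it for biserial algebras.

\begin{con}\label{con:MP}
The following conditions are equivalent.
\begin{itemize}
\item[(1)] $A$ has infinitely many finite-dimensional bricks.
\item[(2)] $A$ has infinitely many bricks of some fixed finite dimension.
\item[(3)] $A$ has a generic brick.
\end{itemize}
\end{con}

Here and below modules are counted up to isomorphism. The conjecture consists of two problems. The implication $(1)\Rightarrow(2)$ is the second brick Brauer--Thrall conjecture. It is surveyed in \cite{MPsurvey}, and it was recently proved for $E$-infinite algebras \cite{MPE}. The other problem is the equivalence of (2) and (3). For tame algebras this is a theorem of Bautista, P\'erez and Salmer\'on \cite{BPS}; see also Schlegel \cite{Sch}, who identifies the generic bricks of a tame algebra with its generic $\tau^-$-rigid modules.

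Over a tame algebra every generic module comes from a one-parameter family of finite-dimensional modules \cite{CB91}. Over a wild algebra this fails. The endomorphism ring of a generic brick can then be infinite-dimensional over its centre, and there is no variety on which to specialize the brick.

We prove the equivalence of (2) and (3) for all algebras, in the following form. The implication $(1)\Rightarrow(2)$ is not proved here.

\begin{thm}\label{thm:main}
For every finite-dimensional $k$-algebra $A$ the following are equivalent.
\begin{itemize}
\item[(a)] $A$ has a generic brick.
\item[(b)] $A$ has infinitely many bricks of some fixed finite dimension.
\item[(c)] $A$ has a generic brick with endomorphism ring $k(t)$.
\end{itemize}
More precisely, if $A$ has a generic brick of endolength $n$, then it has infinitely many pairwise Hom-orthogonal bricks of some dimension at most $n^3-n$.

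Conversely, suppose that (b) holds, and let $m$ be the least dimension in which there are infinitely many bricks. Then there is a generic brick of endolength $m$ with endomorphism ring $k(t)$. There are also two bricks $I$ and $C$ such that infinitely many bricks of dimension $m$ are extensions of $C$ by $I$.
\end{thm}

The main point is $(a)\Rightarrow(b)$. The theorem reduces Conjecture \ref{con:MP} to the second brick Brauer--Thrall conjecture, one algebra at a time. It also has a ring-theoretic reading. Bricks of finite endolength correspond to ring epimorphisms from $A$ to simple artinian rings \cite{Rin}. So if $A$ has an epimorphism to any infinite-dimensional simple artinian ring, then it has one to a matrix ring over $k(t)$.

Section \ref{sec:tools} collects definitions and tools, and Section \ref{sec:strategy} outlines the argument. Section \ref{sec:structure} proves a structure theorem that applies to generic bricks of least endolength. Theorem \ref{thm:main} is deduced from it in Section \ref{sec:proof}.

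\section{Definitions and tools}\label{sec:tools}

A \textbf{module} is a left $A$-module of arbitrary dimension, and it is \textbf{finite} if it is finite-dimensional over $k$. All division rings are $k$-algebras, with $k$ central, and all embeddings between them are $k$-linear.

\subsection{Modules of finite endolength}\label{sec:endo}

The \textbf{endolength} of a module is its length over its endomorphism ring. We use the following facts from \cite[Section 4]{CB92}. A module of finite endolength is a direct sum of indecomposable modules. Each indecomposable summand has a local endomorphism ring with nilpotent radical, and its endolength is at most that of the whole module.

We call a module \textbf{diffuse} if it is nonzero and has no nonzero endomorphism with finite image. A generic brick is diffuse, because its nonzero endomorphisms are bijective. A nonzero direct summand of a diffuse module is diffuse, and a diffuse module is never finite.

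\subsection{Representations over division rings}

Throughout the paper $\cD$ is one of two classes: the class of all division rings, or the class of all field extensions of $k$.

For $E\in\cD$, a \textbf{representation} over $E$ is an $A$--$E$-bimodule $M$, with $k$ acting centrally, that is finite-dimensional as a right $E$-vector space. We write $\dim M$ for its dimension over $E$. A \textbf{linear map} of representations is a homomorphism of bimodules. Subrepresentations and quotient representations are understood in the same sense. The word \emph{submodule} and the notation $\Hom_A$ refer to the $A$-module structure alone. The endolength of $M$ is at most $\dim M$.

For an embedding $\sigma:E\to E'$ with $E'\in\cD$, the \textbf{base change} $M\otimes_EE'$ is denoted by $M^\sigma$ or $M_{E'}$. It has the same dimension as $M$. As a module it is a direct sum of copies of $M$. A representation is \textbf{constant} if it is isomorphic to $Q_E=Q\otimes_kE$ for a finite module $Q$.

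\begin{lem}\label{lem:amalgam}
Given $E_1,E_2\in\cD$, there are $E\in\cD$ and embeddings $\tau:E_1\to E$ and $\sigma:E_2\to E$ such that
\begin{equation}\label{eq:indep}
E_1\otimes_kE_2\longrightarrow E,\qquad b\otimes a\longmapsto\tau(b)\sigma(a),
\end{equation}
is injective.
\end{lem}

\begin{proof}
For fields, $E_1\otimes_kE_2$ is a domain because $k$ is algebraically closed, and we take its field of fractions. For division rings, the coproduct of $k$-algebras $E_1*_kE_2$ embeds in a division ring by a theorem of Cohn \cite[Section 5.3]{Cohn}. We take the division ring that it generates. The multiplication map $E_1\otimes_kE_2\to E_1*_kE_2$ is injective, since it is split by the canonical homomorphism in the other direction.
\end{proof}

\begin{lem}\label{lem:constant}
Let $Q$ be a finite module and let $M$ be a representation over $E$.
\begin{itemize}
\item[(1)] Every direct summand of the representation $Q_E$ is constant.
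\item[(2)] If $\Hom_A(M,Q)\neq0$, then there is a nonzero linear map $M\to Q_E$.
\end{itemize}
\end{lem}

\begin{proof}
(1) If $Q$ is indecomposable, the ring $\End_A(Q)\otimes_kE$ of linear endomorphisms of $Q_E$ has a nilpotent ideal with quotient $E$, so it is local. The claim follows from the Krull--Schmidt theorem.

(2) Make $E^*=\Hom_k(E,k)$ a right $E$-vector space by $(\lambda a)(e)=\lambda(ae)$. A nonzero $u\in\Hom_A(M,Q)$ gives a nonzero bimodule map
$$M\longrightarrow\Hom_k(E,Q)=Q\otimes_kE^*,\qquad x\longmapsto\big(e\mapsto u(xe)\big).$$
A basis of $E^*$ over $E$ identifies the target with a direct sum of copies of $Q_E$. One of the components is nonzero.
\end{proof}

\begin{lem}\label{lem:factor}
Let $M\ne0$ be a representation over $E$ that is not diffuse. Let $\sigma,\tau:E\to E'$ be embeddings for which \eqref{eq:indep} is injective. Then there is a nonzero linear map $M^\sigma\to M^\tau$ that factors through a constant representation.
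\end{lem}

\begin{proof}
Let $Q\subset M$ be the image of a nonzero endomorphism with finite image. Lemma \ref{lem:constant} gives a nonzero linear map $u:M\to Q_E$. The inclusion of $Q$ gives a linear map $v:Q_{E'}\to M^\tau$. Consider $v\circ u^\sigma$.

Choose $x\in M$ with $u(x)=\sum q_i\otimes a_i\neq0$. This element is also nonzero in $M\otimes_kE$. Since $M$ is free over $E$ and \eqref{eq:indep} is injective, the map
$$M\otimes_kE\longrightarrow M^\tau,\qquad y\otimes a\longmapsto y\otimes\sigma(a),$$
is injective. Hence $v(u^\sigma(x\otimes1))=\sum q_i\otimes\sigma(a_i)\neq0$.
\end{proof}

\subsection{Stability for generalized Kronecker quivers}

A tuple $(L_0,\ldots,L_s)$ of $N\times N$ matrices over $k$ is a representation of the quiver with two vertices and $s+1$ parallel arrows. It is \textbf{semistable} if
$$\dim(L_0U+\cdots+L_sU)\geq\dim U\qquad\text{for every subspace }U\subset k^N.$$
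By King's criterion \cite{King}, this says that the tuple lies outside the null cone for $\mathrm{SL}_N\times\mathrm{SL}_N$. If $N\geq2$, a theorem of Derksen and Makam \cite{DM} then provides matrices $Y_0,\ldots,Y_s\in\Mat_{N-1}(k)$ such that $\sum L_j\otimes Y_j$ is invertible. We need the following standard consequence.

\begin{lem}\label{lem:matrix}
Let $L_0,\ldots,L_s$ be $p\times N$ matrices over $k$, with $N\geq2$. Suppose that $L_0+\sum_{j\geq1}L_jx_j:E^N\to E^p$ is injective for some elements $x_j$ of a division ring $E$. Then, with $\ell=N-1$, there are $X_j\in\Mat_\ell(k)$ such that $L_0\otimes1+\sum_{j\geq1}L_j\otimes X_j$ is injective. If $E$ is a field, one can take $\ell=1$.
\end{lem}

\begin{proof}
Row rank and column rank agree over a division ring. After deleting rows we may therefore assume that $p=N$. If $E$ is a field, the determinant is a nonzero polynomial in the $x_j$, and it is nonzero at some $k$-point.

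In general, let $U\subset k^N$ and $U'=\sum_{j\ge0}L_jU$. The given matrix maps $U\otimes E$ injectively into $U'\otimes E$, so $\dim U'\geq\dim U$. Thus the tuple is semistable, and some $\sum L_j\otimes Y_j$ with $Y_j\in\Mat_{N-1}(k)$ is invertible. This is an open condition on the $Y_j$, so we may assume that $Y_0$ is invertible. Take $X_j=Y_jY_0^{-1}$.
\end{proof}

\section{Outline of the strategy}\label{sec:strategy}

A generic brick is a solution, in matrices over a division ring $E$, of the equations that define $A$-modules. We would like to replace the elements of $E$ by matrices over $k$. For arbitrary equations this is impossible: in characteristic zero, $xy-yx=1$ has a solution in a division ring and none in matrices.

The difficulty disappears if the representation is an extension
$$0\longrightarrow I_E\longrightarrow G\longrightarrow C_E\longrightarrow0$$
of two constant representations. Such an extension is given by coordinates $x_1,\ldots,x_s\in E$ that are subject to no equations, so any matrices can be substituted for them. The vanishing of $\Hom_A(W,G)$, for a finite module $W$, is the injectivity of a matrix that is affine-linear in the $x_j$. By Lemma \ref{lem:matrix} it survives a suitable substitution. If $W$ is itself an extension of $C$ by $I$, we obtain an irreducible family of finite modules whose general members are Hom-orthogonal. Such a family yields infinitely many bricks.

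To reach this situation we take a diffuse representation $G$ of least dimension. We define critical representations relative to $G$, and let $I$ be a largest one among those smaller than $G$. Minimality of $G$ implies that $I$ is constant after base change and embeds in $G$. Maximality of $I$ implies that the quotient is also constant after base change.

We run this argument twice. With $\cD$ the class of division rings, it leads from a generic brick to a family. With $\cD$ the class of fields, it leads from an arbitrary family to a family over a line, and hence to the endomorphism ring $k(t)$.

\section{Structure of a smallest diffuse representation}\label{sec:structure}

In this section we fix $\cD$ and assume that there is a diffuse representation over some member of $\cD$. Let $n$ be the least dimension of such a representation, and let $G$ be any diffuse representation of dimension $n$.

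\subsection{Visible modules and critical representations}

Call a module $M$ \textbf{visible} if there is a nonzero homomorphism $M\to G$ with finite image, and \textbf{invisible} otherwise. The following properties are immediate.
\begin{itemize}
\item $G$ is invisible.
\item Quotients and direct sums of invisible modules are invisible.
\item A base change of a representation $M$ is visible if and only if $M$ is visible.
\item If $Q\subset G$ is a finite submodule, every nonzero submodule of $Q_E$ is visible.
\end{itemize}

\begin{lem}\label{lem:small}
Let $M$ be a representation with $\dim M<n$ that embeds, as a module, in a direct sum of copies of $G$. Then every nonzero submodule of $M$ is visible.
\end{lem}

\begin{proof}
We use induction on $\dim M$, and may assume $M\neq0$. By the choice of $n$, the module $M$ has a nonzero endomorphism with finite image. Composing it with a suitable projection to $G$ shows that $M$ is visible. By Lemma \ref{lem:constant} there is a nonzero linear map $u:M\to Q_E$ with $Q\subset G$ finite.

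Let $U\subset M$ be a nonzero submodule. If $u(U)\neq0$, then $u(U)$ is visible, and so is $U$. Otherwise $U\subset\ker u$, and the induction hypothesis applies to $\ker u$.
\end{proof}

A representation $M$ is \textbf{critical} if it is visible and $M_{E'}/U$ is invisible for every base change $M_{E'}$ and every nonzero subrepresentation $U\subset M_{E'}$. A base change of a critical representation is critical. The definition is modelled on the condition on proper quotients satisfied by the minimal extending modules of \cite{BCZ}; here it is imposed after all base changes.

\begin{lem}\label{lem:critical}
\mbox{}
\begin{itemize}
\item[(1)] Every visible representation has a critical quotient after some base change.
\item[(2)] Every nonzero linear map between critical representations is injective.
\item[(3)] There is a critical representation of dimension less than $n$.
\end{itemize}
\end{lem}

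\begin{proof}
(1) Among the visible quotient representations of all base changes, take one of least dimension.

(2) Let $M$ be critical over $E$. There is a nonzero linear map $M\to Q_E$ with $Q\subset G$ finite. Its image is visible, so it is injective. Hence every nonzero submodule of $M$ is visible. A nonzero linear map $M'\to M$ therefore has visible image, and it is injective if $M'$ is critical.

(3) Let $G$ be defined over $E$, and let $S\subset G$ be a simple submodule. The map $A\to\End_k(S)$ is surjective, so $S_E$ is a simple representation and $S_E\to G$ is injective. It is not surjective, because $S_E$ is visible and $G$ is not. Thus $S_E$ is critical of dimension less than $n$.
\end{proof}

\subsection{A largest critical subrepresentation}

Let $c$ be the largest dimension less than $n$ of a critical representation over a member of $\cD$.

\begin{lem}\label{lem:I}
There are a finite module $I$ of dimension $c$ and a base change $G_{E_1}$ such that $I_{E_1}$ is critical and is isomorphic to a subrepresentation of $G_{E_1}$.
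\end{lem}

\begin{proof}
Let $M$ be critical of dimension $c$. Since $c<n$, it is not diffuse. Lemmas \ref{lem:amalgam} and \ref{lem:factor} give a nonzero linear map $M^\sigma\to M^\tau$ that factors through a constant representation. This map is injective by Lemma \ref{lem:critical}, hence bijective. So $M^\sigma$ is a direct summand of a constant representation. By Lemma \ref{lem:constant}, $M^\sigma\cong I_{E'}$ for a finite module $I$.

Use Lemma \ref{lem:amalgam} to choose $E_1\in\cD$ that contains both $E'$ and the ring over which $G$ is defined. Then $I_{E_1}$ is critical. Since $I$ is visible, there is a nonzero homomorphism $I\to G$, and it extends to a nonzero linear map $I_{E_1}\to G_{E_1}$. The image has dimension less than $n$, so it is visible by Lemma \ref{lem:small}. As $I_{E_1}$ is critical, the map is injective.
\end{proof}

We fix $I$, $E_1$ and an embedding $I_{E_1}\subset G_{E_1}$. The maximality of $c$ is used through the next lemma.

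\begin{lem}\label{lem:split}
Let $E\in\cD$ be an extension of $E_1$, and let
$$0\longrightarrow I_E\longrightarrow J\longrightarrow T\longrightarrow0$$
be an exact sequence of representations with $T$ invisible. If a base change $J_{E'}$ has a critical quotient of dimension less than $n$, then the sequence splits over $E'$.
\end{lem}

\begin{proof}
Let $p:J_{E'}\to J'$ be such a quotient. The restriction of $p$ to $I_{E'}$ is nonzero, since otherwise the visible module $J'$ would be a quotient of $T_{E'}$. By Lemma \ref{lem:critical} the restriction is injective. It is then bijective, because $\dim J'\leq c$. So $p$ gives a retraction onto $I_{E'}$.
\end{proof}

\subsection{The two constant pieces}

\begin{pro}\label{pro:structure}
There are finite bricks $I$ and $C$, a base change $G_E$, and an exact sequence of representations
\begin{equation}\label{eq:ext}
0\longrightarrow I_E\longrightarrow G_E\longrightarrow C_E\longrightarrow0.
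\end{equation}
Moreover, $\Hom_A(W,G)=0$ for every nonsplit exact sequence of finite modules $0\to I\to W\to C\to0$.
\end{pro}

\begin{proof}
Let $M=G_{E_1}/I_{E_1}$. It is invisible, and $0<\dim M<n$.

\emph{Every nonzero proper subrepresentation of a base change of $M$ is visible.}
Suppose that $T\subset M_E$ is nonzero, proper and invisible, and let $J\subset G_E$ be its preimage. Then $0<\dim J<n$, so $J$ is visible by Lemma \ref{lem:small}. By Lemmas \ref{lem:critical} and \ref{lem:split}, the sequence $0\to I_E\to J\to T\to0$ splits over some $E'$. Hence $T_{E'}$ embeds in $G_{E'}$. Lemma \ref{lem:small} now shows that $T$ is visible, a contradiction.

\emph{The representation $M$ is constant after base change.}
Since $M$ is not diffuse, Lemma \ref{lem:factor} gives embeddings $\sigma,\tau:E_1\to E$ and a nonzero linear map $M^\sigma\to M^\tau$ that factors through a constant representation. Its image is invisible. By the previous step the map is surjective, hence bijective. By Lemma \ref{lem:constant}, $M^\sigma\cong C_E$ for a finite module $C$. Base change along $\sigma$ gives \eqref{eq:ext}.

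A nonzero endomorphism of $I$ is injective, by Lemma \ref{lem:critical} applied to $I_E$. A nonzero endomorphism of $C$ is surjective, by the first step applied to its image in $C_E$. So $I$ and $C$ are bricks.

\emph{A nonsplit extension $W$ has no nonzero map to $G$.}
Suppose that $f:W\to G$ is nonzero. Then $W$ is visible, so $W_{E'}$ has a critical quotient $J'$ for some extension $E'$ of $E$. The sequence defining $W$ does not split over $E'$, because as a sequence of modules it is a direct summand of its base change. By Lemma \ref{lem:split}, $\dim J'\geq n$. Since $\dim W=n$, it follows that $W_{E'}$ is itself critical.

Consider the linear map $W_{E'}\to G_{E'}$ induced by $f$. It is not bijective, since $W$ is visible and $G$ is not. So it has a nonzero kernel, and its image is nonzero of dimension less than $n$. The image is visible by Lemma \ref{lem:small}. This contradicts the fact that $W_{E'}$ is critical.
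\end{proof}

\subsection{Indecomposable summands}

\begin{pro}\label{pro:brick}
Let $B$ be an indecomposable direct summand of the module $G$. Let $\mathfrak m$ be the radical of $\End_A(B)$ and put $D=\End_A(B)/\mathfrak m$. If $D^{\op}\in\cD$, then $B$ is a generic brick of endolength $n$.
\end{pro}

\begin{proof}
By Section \ref{sec:endo}, $\mathfrak m$ is nilpotent and $B$ has endolength at most $n$. Suppose that $\mathfrak m\neq0$. Then $B_1=\{b\in B\mid\mathfrak mb=0\}$ is properly contained in $B$, so it is a representation over $D^{\op}$ of dimension less than $n$. Let $\varphi$ be a nonzero element of the last nonzero power of $\mathfrak m$. Then $\varphi(B)$ is a nonzero submodule of $B_1$, so it is visible by Lemma \ref{lem:small}. But it is also a quotient of $G$, a contradiction.

Thus $B$ is a brick. It is diffuse, being a summand of $G$, so it is a generic brick. As a diffuse representation over $D^{\op}$ it has dimension at least $n$.
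\end{proof}

\section{Proof of the theorem}\label{sec:proof}

\subsection{From a generic brick to a family of bricks}

We keep the assumptions and notation of Section \ref{sec:structure}. Let $\zeta_1,\ldots,\zeta_s$ be a basis of the space of derivations $A\to\Hom_k(C,I)$. For $X=(X_1,\ldots,X_s)\in\Mat_\ell(k)^s$, let $W(X)$ be the space $(I\oplus C)\otimes k^\ell$ on which $a\in A$ acts by
\begin{equation}\label{eq:action}
\begin{pmatrix}a_I\otimes1&\sum_j\zeta_j(a)\otimes X_j\\0&a_C\otimes1\end{pmatrix}.
\end{equation}
The derivation identity is linear, so $W(X)$ is a module for every $X$. It has dimension $\ell n$.

\begin{pro}\label{pro:family}
Put $\ell=n^2-1$ if $\cD$ is the class of division rings, and $\ell=1$ if $\cD$ is the class of fields. Then infinitely many of the modules $W(X)$, $X\in\Mat_\ell(k)^s$, are pairwise Hom-orthogonal.
\end{pro}

\begin{proof}
Choose an $E$-linear splitting of \eqref{eq:ext}. Then $G_E=(I\oplus C)\otimes E$, and the action of $A$ is given by \eqref{eq:action} with $X_j$ replaced by left multiplication by an element $x_j\in E$.

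Not all of the $\zeta_j$ are inner derivations. Otherwise \eqref{eq:ext} would split, and $G$ would be visible. So there is $z\in k^s$ such that $W=W(z)$ is a nonsplit extension of $C$ by $I$. By Proposition \ref{pro:structure}, $\Hom_A(W,G_E)=0$.

Let $H=\Hom_k(W,I\oplus C)$, a space of dimension $N=n^2\geq4$. Let $a_1,\ldots,a_r$ be a basis of $A$. Regard $\zeta_j(a)$ as an endomorphism of the vector space $I\oplus C$, and define $L_0,\ldots,L_s:H\to H^r$ by
$$L_0(f)=\big((a_i)_{I\oplus C}\,f-f\,(a_i)_W\big)_i,\qquad L_j(f)=\big(\zeta_j(a_i)f\big)_i\quad(j\geq1).$$
Then
\begin{align*}
\Hom_A(W,G_E)&=\ker\Big(L_0+\sum L_jx_j\ \text{ on }H\otimes E\Big),\\
\Hom_A(W,W(X))&=\ker\Big(L_0\otimes1+\sum L_j\otimes X_j\ \text{ on }H\otimes k^\ell\Big).
\end{align*}
The first kernel is zero. By Lemma \ref{lem:matrix}, the second is zero for some $X$.

The module $W^{\oplus\ell}$ belongs to the same family: it corresponds to the scalar matrices $z_j$. So the open set of pairs $(X',X)$ with $\Hom_A(W(X'),W(X))=0$ is nonempty. The parameter space is irreducible. Hence the open set $\Omega$ of pairs for which the Hom spaces vanish in both directions is also nonempty.

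Let $\Omega_1$ be the first projection of $\Omega$, which is open. Choose $X^{(1)},X^{(2)},\ldots$ in $\Omega_1$ successively, so that $(X^{(i)},X^{(j)})\in\Omega$ for $i<j$. At each step this imposes finitely many nonempty open conditions. The modules $W(X^{(i)})$ are pairwise Hom-orthogonal.
\end{proof}

The passage from Hom-orthogonal modules to bricks is well known (compare \cite{MPorth}). For $W_i=W(X^{(i)})$, choose a nonzero endomorphism whose image $B_i$ has least dimension. Every nonzero endomorphism of $B_i$ is then surjective, so $B_i$ is a brick. Since $B_i$ is both a quotient and a submodule of $W_i$, the $B_i$ are pairwise Hom-orthogonal.

\begin{proof}[Proof of $(a)\Rightarrow(b)$ in Theorem \ref{thm:main}]
Let $\cD$ be the class of all division rings. A generic brick of endolength $n'$ is a diffuse representation of dimension $n'$ over the opposite of its endomorphism ring. So Section \ref{sec:structure} applies, with $n\leq n'$. The bricks $B_i$ have dimension at most $n^3-n\leq(n')^3-n'$, and infinitely many of them have the same dimension.
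\end{proof}

\subsection{From a family of bricks to a generic brick}

From now on $\cD$ is the class of fields.

\begin{lem}\label{lem:generic}
Let $(V_x)_{x\in Y}$ be an algebraic family of nonzero finite modules over an irreducible variety $Y$. If $\Hom_A(V_x,V_y)=0$ for one pair $(x,y)$, then the generic fibre $V$ is a diffuse representation over $k(Y)$.
\end{lem}

\begin{proof}
Let $\sigma,\tau:k(Y)\to k(Y\times Y)$ be induced by the projections. For these embeddings \eqref{eq:indep} is injective. By semicontinuity there is no nonzero linear map $V^\sigma\to V^\tau$. Now apply Lemma \ref{lem:factor}.
\end{proof}

\begin{proof}[Proof of $(b)\Rightarrow(c)$ and of the last two assertions of Theorem \ref{thm:main}]
Let $m$ be the least dimension in which there are infinitely many bricks.

\emph{There is a diffuse representation of dimension $m$ over a field.}
General members of a nonconstant family of bricks are known to be Hom-orthogonal (see \cite{MPorth}); we include the short argument. The bricks form an open subset of the variety of $m$-dimensional modules. All orbits in this subset have the same dimension, so they are closed in it. Some irreducible component of the subset contains two nonisomorphic bricks. Joining them by an irreducible curve and normalizing, we obtain a family of bricks $(V_x)$ over a smooth irreducible curve $Y$ in which each isomorphism class occurs finitely often.

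Fix $y\in Y$, and suppose that $\Hom_A(V_x,V_y)\neq0$ for all $x$. The sheaf of $A$-linear maps from the family to $V_y$ is the kernel of a map of vector bundles on $Y$. It is therefore a nonzero subbundle of the bundle of all $k$-linear maps. Take a local section that does not vanish at $y$. Its value at $y$ is an automorphism of $V_y$, so $V_x\cong V_y$ for all $x$ near $y$. This is a contradiction, and Lemma \ref{lem:generic} applies to the family. So Section \ref{sec:structure} applies, with $n\leq m$.

\emph{We have $n=m$, and the field can be taken to be $k(t)$.}
Proposition \ref{pro:family} gives infinitely many pairwise Hom-orthogonal extensions $W_i$ of $C$ by $I$. They have dimension $n$. The bricks $B_i\subset W_i$ show that $m\leq n$, so $n=m$. Only finitely many $B_i$ have dimension less than $m$. Hence all but finitely many $W_i$ are bricks, which is the last assertion of the theorem.

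Restrict the family $W(z)$, $z\in k^s$, to the line through the parameters of $W_1$ and $W_2$. By Lemma \ref{lem:generic}, its generic fibre $V$ is a diffuse representation of dimension $n$ over $K=k(t)$.

\emph{An indecomposable summand of $V$ has the required endomorphism ring.}
Let $R=\End_A(V)$, so that $K\subset R$. Let $e\in R$ be an idempotent such that $B=eV$ is indecomposable. Let $D$ be the residue division ring of the local ring $eRe=\End_A(B)$. The projective $R$-module $Re$ has a unique simple quotient $\Sigma$, and $\End_R(\Sigma)\cong D^{\op}$. The endolength $b$ of $B$ is the multiplicity of $\Sigma$ in the $R$-module $V$. In particular $r=\dim_K\Sigma$ is finite, and
\begin{equation}\label{eq:br}
br\leq n.
\end{equation}

We have $D^{\op}\subset\End_K(\Sigma)\cong\Mat_r(K)$. So $D$ satisfies a polynomial identity, and by Kaplansky's theorem it is finite-dimensional over its centre $Z$. The fields $Z$ and $K$ generate a commutative finite-dimensional $K$-algebra in $\Mat_r(K)$. Hence $Z$ embeds in a finite extension of $K$, and it has transcendence degree at most one over $k$. By Tsen's theorem, $D=Z$ is a field.

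We may now apply Proposition \ref{pro:brick} with $G=V$. It shows that $B$ is a generic brick with $b=n=m$. By \eqref{eq:br} we have $r=1$, so $D$ is a subfield of $k(t)$. It is different from $k$ because $B$ is not finite. By L\"uroth's theorem, $\End_A(B)=D\cong k(t)$.
\end{proof}

Since $(c)\Rightarrow(a)$ is trivial, this completes the proof of Theorem \ref{thm:main}.

\end{document}
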